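\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{{\cal N}_{\sigma,\delta}}
\newcommand{\cB}{{\cal B}}

\title{A short proof of the ill-posedness \\ of the linearized Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\'erard-Varet and Dormy showed that the Prandtl equation, linearized at a shear flow with a non-degenerate critical point, is ill-posed in Sobolev spaces. We reprove their theorem in full by a direct computation. A substitution of Dietert and G\'erard-Varet turns the linearized equation into a local one, of which a truncated Gaussian is a growing approximate solution. No spectral problem, matching or corrector is needed. As a complement, we show that the loss of derivatives is unbounded for every such shear flow that solves the heat equation.
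\end{abstract}

\section{Introduction}

The Prandtl equation governs the thin layer that a slightly viscous fluid forms along a wall. For a vanishing outer flow and $(x,y)\in\T\times\R_+$, it reads
$$
\pa_t u+u\pa_x u+v\pa_y u-\pa_y^2u=0,\qquad \pa_xu+\pa_yv=0,
$$
with $u=v=0$ at $y=0$ and $u\to0$ as $y\to+\infty$. Local existence for Prandtl's system is known under monotonicity in $y$ \cite{OS}, and for data that are analytic \cite{SC} or of Gevrey class $2$ \cite{DG} in $x$. Without monotonicity there is a short-wave instability, found formally by Cowley, Hocking and Tutty \cite{CHT}. G\'erard-Varet and Dormy \cite{GD} established it rigorously and deduced linear ill-posedness in Sobolev spaces. {\em Our purpose is to give an elementary proof of their theorem.}

\medskip
We recall the setting. A shear flow $(u_s(t,y),0)$ solves the Prandtl equation when
\begin{equation}\label{heat}
\pa_tu_s-\pa_y^2u_s=0,\qquad u_s|_{y=0}=0.
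\end{equation}
We write $U_s:=u_s|_{t=0}$, and primes stand for $y$-derivatives. The linearized system is
\begin{equation}\label{linear}
\pa_tu+u_s\pa_xu+v\,u_s'-\pa_y^2u=0,\qquad \pa_xu+\pa_yv=0,\qquad (u,v)|_{y=0}=0,
\end{equation}
with $u$ decaying as $y\to+\infty$. On a Fourier mode $u=e^{ikx}w(t,y)$, it becomes $L_kw=0$, $w|_{y=0}=0$, where
$$
L_kw:=Pw-ik\,u_s'\int_0^yw,\qquad P:=\pa_t+iku_s-\pa_y^2 .
$$
Fix $\alpha>0$. Let $W^{n,\infty}_\alpha$ be the space of functions $g(y)$ with $e^{\alpha y}g\in W^{n,\infty}(\R_+)$, and set
$$
X:=W^{0,\infty}_\alpha,\qquad \|g\|:=\|e^{\alpha y}g\|_{L^\infty},\qquad H^m:=H^m(\T;X).
$$
All we use about $H^m$ is that the norm of $e^{ikx}g(y)$ is comparable to $k^m\|g\|$ for $k\ge1$. The equation $L_kw=0$ has a solution operator $T_k(t,s)$, from time $s$ to time $t$, which is bounded on $X$ (see the appendix). Acting mode by mode, these operators define the solution operator $T(t,s)$ of \eqref{linear}. Put
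$$
\cN(m_1,m_2):=\sup_{0\le s\le t\le\delta}\big\|e^{-\sigma(t-s)\sqrt{|\pa_x|}}\,T(t,s)\big\|_{{\cal L}(H^{m_1},H^{m_2})}\in[0,+\infty].
$$
We compute the operator norm on trigonometric polynomials in $x$. In \cite{GD} it is computed on a larger class of analytic data, which can only increase it.

\begin{theorem}[G\'erard-Varet and Dormy]\label{main}\leavevmode
\begin{description}
\item[i)] Let $u_s\in C^0(\R_+;W^{4,\infty}_\alpha)\cap C^1(\R_+;W^{2,\infty}_\alpha)$ be real-valued. Suppose that $U_s'(a)=0$ and $U_s''(a)\ne0$ for some $a>0$, and set $\sigma_0:=\frac12|U_s''(a)|^{1/2}$. Then, for all $\sigma\in(0,\sigma_0)$ and $\delta>0$,
$$
\cN(m,m-\mu)=+\infty,\qquad\forall m\ge0,\ \mu\in[0,1/2).
$$
\item[ii)] There are solutions $u_s$ of \eqref{heat}, satisfying the assumptions of i), such that for all $\sigma\in(0,\sigma_0)$ and $\delta>0$,
$$
\cN(m_1,m_2)=+\infty,\qquad\forall m_1,m_2\ge0.
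$$
\end{description}
\end{theorem}

Note that \eqref{heat} is not assumed in part i).

\medskip
The proof in \cite{GD} builds growing approximate solutions in three stages:
\begin{description}
\item[a)] a spectral condition for a third order ODE is verified, using an auxiliary self-adjoint operator and a rotation in the complex plane;
\item[b)] the resulting shear layer, centered at the moving critical point of $u_s(t,\cdot)$, is matched to an outer flow;
\item[c)] for part ii), a sequence of correctors is added.
\end{description}
Liu and Yang \cite{LY} relaxed the decay of $u_s$, keeping a) and b). The closest works to ours are those of De Anna and Kortum. In \cite{DK1}, they solved a) explicitly. To this end they applied the substitution of Dietert and G\'erard-Varet \cite{DG} to a stationary quadratic flow, obtained the square of a harmonic oscillator, and traced the instability to its ground state. In \cite{DK2}, they removed c) for profiles $U_s$ that are exactly quadratic near $a$, and proved for them a stronger result that we do not address, namely non-existence for data of Gevrey class $4$. That construction still glues an inner profile, made of error functions and centered at the moving critical point, to an outer one. It does not cover the general flows of part i).

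\medskip
The substitution and the Gaussian thus come from \cite{DG} and \cite{DK1}. Our contribution is to use the substitution for the true time-dependent flow, and {\em to truncate the Gaussian before substituting}. The outer flow and the boundary conditions then come for free, and the Gaussian can keep a fixed center and a fixed width. None of the three stages remains, and one formula proves both i) and ii). From \cite{GD} we keep the concluding Duhamel argument and the choice of a locally quadratic profile in ii). No result of these papers is assumed.

\medskip
With some more work, the same formula removes the restriction $\mu<1/2$ for all solutions of the heat equation, a point left open in \cite{GD}.

\begin{theorem}\label{all}
The conclusion of Theorem \ref{main} ii) holds for every solution of \eqref{heat} that satisfies the assumptions of Theorem \ref{main} i).
\end{theorem}

We have not found this statement in the literature. A version without the factor $e^{-\sigma(t-s)\sqrt{|\pa_x|}}$ is stated in \cite[Corollary 2]{LY}.

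\medskip
Section \ref{mech} contains two exact identities, from which Theorem \ref{main} is deduced in section \ref{proof}. Section \ref{compl} proves Theorem \ref{all}, and is not needed for Theorem \ref{main}.

\section{The growth mechanism}\label{mech}

From now on, $u_s$ and $a$ are as in Theorem \ref{main} i), and $k$ is a positive integer.

\subsection{Reduction to a local equation}

Following \cite{DG}, we look for a stream function of the form $PF$.

\begin{lemma}\label{identity}
Let $f(t,y)$ be smooth in $y$, of class $C^2$ in $t$, and supported in a fixed compact subset of $\{y>0\}$. Set
\begin{equation}\label{defw}
F:=\int_0^yf,\qquad w:=\pa_y(PF)=Pf+ik\,u_s'F .
\end{equation}
Then $w$ belongs to $C^1_t(X)\cap C^0_t(W^{2,\infty}_\alpha)$, vanishes near $y=0$, and satisfies
\begin{equation}\label{key}
L_kw=(P^2-2iku_s'')f+ik\,(\pa_tu_s'-u_s''')\,F .
\end{equation}
\end{lemma}

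\begin{proof}
The regularity and decay of $w$ are inherited from $u_s$. As $F$ vanishes near $y=0$, so do $PF$ and $w$, and $\int_0^yw=PF$. Therefore
$$
L_kw=P^2f+ik\big(P(u_s'F)-u_s'PF\big).
$$
By the Leibniz rule, the bracket equals $(\pa_tu_s'-u_s''')F-2u_s''f$.
\end{proof}

\subsection{The Gaussian}

Let $z:=y-a$ and $b:=U_s''(a)$, and define $\lambda$ by
$$
\lambda^2=\frac{ikb}2,\qquad {\rm Re}\,\lambda=\sigma_0\sqrt k>0 .
$$
We introduce the Gaussian $G$, and the deviation $q$ of $u_s$ from a parabola:
$$
G:=\exp\Big(\lambda t-ik\int_0^tu_s(\tau,a)\,d\tau-\frac{\lambda z^2}2\Big),\qquad
q:=u_s(t,y)-u_s(t,a)-\frac{bz^2}2 .
$$

\begin{lemma}\label{gauss}
We have $(P^2-2iku_s'')G=ik\,QG$, where
\begin{equation}\label{defQ}
Q:=4\lambda q+ikq^2+\pa_tq-3q''+2\lambda zq' .
\end{equation}
\end{lemma}

\begin{proof}
Since $G'=-\lambda zG$ and $G''=(ikbz^2/2-\lambda)G$, we find $PG=(2\lambda+ikq)G$. Hence, for any function $p(t,y)$,
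\begin{equation}\label{conj}
P(pG)=\big((2\lambda+ikq)p+\pa_tp-p''+2\lambda zp'\big)G .
\end{equation}
Take $p=2\lambda+ikq$, and subtract $2iku_s''G=(4\lambda^2+2ikq'')G$.
\end{proof}

The instability can be read off from this computation. When $q=0$, the local operator factors as $(P+2\lambda)(P-2\lambda)$. In the equation $Pf=2\lambda f$, the ground state of $-\pa_y^2+\lambda^2z^2$ is damped at the rate ${\rm Re}\,\lambda$, and amplified at twice that rate.

\section{Proof of Theorem \ref{main}}\label{proof}

Below, $k$ is large, and $c,C>0$ denote constants independent of $k$, $t$ and $y$. We write $O(k^{-\infty})$ for a quantity that is $O(k^{-N})$ for every $N$. Set
$$
\ell:=k^{-1/4}\ln k,\qquad A(t):=k^{3/4}e^{\sigma_0\sqrt k\,t},\qquad \cB:=\{0\le t\le\ell^2,\ |z|\le\ell\}.
$$
We only consider times $t\in[0,\ell^2]$. The point of this choice is that $e^{-\gamma\sqrt k\,\ell^2}=e^{-\gamma(\ln k)^2}$ is $O(k^{-\infty})$ for every $\gamma>0$.

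\begin{lemma}\label{crit}
Suppose that for every large $k$, some function $w$ of the form \eqref{defw} satisfies
\begin{equation}\label{three}
\|w(0)\|\le k^C,\qquad\|w(t)\|\ge cA(t),\qquad\|L_kw(t)\|\le\eta_kA(t),\qquad 0\le t\le\ell^2 .
\end{equation}
If $k^{m_1-m_2}\ell^2\eta_k\to0$, then $\cN(m_1,m_2)=+\infty$ for all $\sigma\in(0,\sigma_0)$ and $\delta>0$.
\end{lemma}

\begin{proof}
Let $\mu:=m_1-m_2$. If $\cN(m_1,m_2)$ is finite, testing on a single mode gives
$$
\|T_k(t,s)\|_{{\cal L}(X)}\le Ck^\mu e^{\sigma\sqrt k\,(t-s)},\qquad0\le s\le t\le\delta .
$$
We insert this bound in Duhamel's formula
\begin{equation}\label{duhamel}
w(t)=T_k(t,0)w(0)+\int_0^tT_k(t,s)L_kw(s)\,ds
\end{equation}
at time $t=\ell^2<\delta$, and divide by $A(t)$. As $e^{\sigma\sqrt k(t-s)}A(s)\le A(t)$, we obtain
$$
c\le Ck^{\mu+C}e^{-(\sigma_0-\sigma)(\ln k)^2}+Ck^\mu\ell^2\eta_k .
$$
The right-hand side tends to zero, a contradiction.
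\end{proof}

\subsection{The approximate solution}\label{approx}

Since $b\neq0$, we can fix $r\in(0,a)$ with $U_s'(a+r)\ne0$. Let $\chi\in C_c^\infty((a-r,a+r))$ be equal to $1$ near $a$. {\em We define $w$ by \eqref{defw}, with $f:=\chi G$.} Let us check \eqref{three}.

\medskip
For $|z|\le\ell$, we have $f=G$. For $|z|\ge\ell$, the last factor in
$$
|G|=e^{\sigma_0\sqrt k\,t}\,e^{-\sigma_0\sqrt k\,z^2/2}
$$
is $O(k^{-\infty})$, while derivatives of $G$ only bring powers of $k$ on the support of $\chi$. Hence
\begin{equation}\label{outside}
|f|+|(P^2-2iku_s'')f|=O(k^{-\infty})A(t)\qquad\mbox{for }|z|\ge\ell .
\end{equation}
The integrals over $\R$ of $e^{-\lambda z^2/2}$ and of its modulus are $\sqrt{2\pi/\lambda}$ and $Ck^{-1/4}$. Both have size $k^{-1/4}$, so
\begin{equation}\label{sizeF}
\sup_y\,k|F(t,y)|\le CA(t),\qquad k|F(t,a+r)|\ge cA(t).
\end{equation}
Near $y=a+r$, we have $w=iku_s'F$, and $|u_s'(t,a+r)|\ge c$ for small $t$. Thus $\|w(t)\|\ge cA(t)$. The bound $\|w(0)\|\le Ck$ is clear from \eqref{defw}. Finally, we estimate the first term of \eqref{key} by Lemma \ref{gauss} in $\cB$ and by \eqref{outside} elsewhere, and the second term by \eqref{sizeF}. This gives \eqref{three} with
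\begin{equation}\label{eta}
\eta_k=Ck^{1/4}\sup_{\cB}|Q|+C\sup_{t\le\ell^2}\|\pa_tu_s'-u_s'''\|+O(k^{-\infty}).
\end{equation}

\subsection{General shear flows}

At $t=0$, Taylor's formula gives $q=O(|z|^3)$, $q'=O(z^2)$ and $q''=O(|z|)$. Moreover, $\pa_tq=\pa_tu_s(t,y)-\pa_tu_s(t,a)$ is $O(|z|)$, and $\pa_tq'$, $\pa_tq''$ are bounded. Integrating in time, we find that in $\cB$
$$
|q|\le C\ell^3,\qquad|q'|\le C\ell^2,\qquad|q''|+|\pa_tq|\le C\ell .
$$
By \eqref{defQ}, it follows that
$$
\sup_\cB|Q|\le C\big(\sqrt k\,\ell^3+k\ell^6+\ell\big)\le Ck^{-1/4}(\ln k)^3 .
$$
The second term of \eqref{eta} is bounded, so $\eta_k\le C(\ln k)^3$. Then $k^\mu\ell^2\eta_k\le Ck^{\mu-1/2}(\ln k)^5$ tends to zero for $\mu<1/2$, and Lemma \ref{crit} yields part i).

\subsection{Locally quadratic shear flows}

Take $U_s\in C_c^\infty((0,+\infty))$ equal to $-(y-a)^2$ near some $a>0$. Let $u_s$ be the convolution of its odd extension with the heat kernel. This solution of \eqref{heat} is smooth up to $t=0$, with Gaussian decay in $y$, and it satisfies the assumptions of i). The second term of \eqref{eta} is now zero.

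Near $a$, we have $q(0,\cdot)=0$, and for $j\ge1$
$$
\pa_t^jq(0,y)=U_s^{(2j)}(y)-U_s^{(2j)}(a)=0,
$$
because $U_s''$ is constant there. By Taylor's formula in $t$, the functions $q$, $q'$, $q''$ and $\pa_tq$ are $O(t^N)$ for every $N$, uniformly near $a$. Thus $Q=O(k^{-\infty})$ in $\cB$, and $\eta_k=O(k^{-\infty})$. Lemma \ref{crit} applies to all $m_1,m_2$. This proves part ii), and completes the proof of Theorem \ref{main}.\qed

\section{A complement: arbitrary solutions of the heat equation}\label{compl}

To prove Theorem \ref{all}, we multiply $G$ by a polynomial, as in the classical harmonic approximation of Schr\"odinger operators \cite{DS}. Fix $\sigma\in(0,\sigma_0)$, $\delta>0$ and $m_1,m_2\ge0$.

\medskip
{\em Step 1.} A solution of \eqref{heat} is smooth for $t>0$, $y>0$. By the implicit function theorem, for small $s_0\in(0,\delta/2)$, the function $u_s(s_0,\cdot)$ has a critical point $a_0$ near $a$, with $\frac12|u_s''(s_0,a_0)|^{1/2}>\sigma$. The supremum defining $\cN$ includes all initial times $s\in[s_0,\delta]$. We may therefore replace $(0,a)$ by $(s_0,a_0)$ and $\delta$ by $\delta/2$, and assume that $u_s$ is smooth near $(0,a)$.

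\medskip
{\em Step 2.} Set $\eps:=k^{-1/4}$, $\theta:=t/\eps^2$, $\zeta:=z/\eps$ and $\tilde q:=q/\eps^2$. The number $\lambda_0:=\eps^2\lambda$ does not depend on $k$. Applying \eqref{conj} twice, we get $(P^2-2iku_s'')(pG)=kG\,Mp$, where
$$
M:=(2\lambda_0+D+i\tilde q)^2-4\lambda_0^2-2i\,(\pa_\zeta^2\tilde q),\qquad D:=\pa_\theta-\pa_\zeta^2+2\lambda_0\zeta\pa_\zeta .
$$
The Taylor series of $q$ at $(0,a)$ contains only monomials $t^jz^n$ with $2j+n\ge3$. So that of $\tilde q$ contains only positive powers of $\eps$. In $\cB$, we have $\theta\le(\ln k)^2$ and $|\zeta|\le\ln k$. Hence, for any fixed $N$, Taylor's formula gives
$$
M=D(D+4\lambda_0)+\sum_{j=1}^N\eps^jM_j+M_{\rm rem}.
$$
Here the $M_j$ are differential operators in $(\theta,\zeta)$ with polynomial coefficients independent of $k$, and the coefficients of $M_{\rm rem}$ are $O(\eps^{N+1}(\ln k)^C)$ in $\cB$.

For every $\gamma\in\C$, the operator $D+\gamma$ maps $\C[\theta,\zeta]$ onto itself. This follows by induction on $n$ from
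$$
(D+\gamma)\big(g(\theta)\zeta^n\big)=\big(\pa_\theta g+(\gamma+2n\lambda_0)g\big)\zeta^n-n(n-1)g\,\zeta^{n-2},
$$
since $\pa_\theta$ plus any constant maps $\C[\theta]$ onto itself. Starting from $p_0:=1$, we can thus choose polynomials $p_1,\dots,p_N$ such that
$$
D(D+4\lambda_0)p_n=-\sum_{j=1}^nM_jp_{n-j}.
$$
Then $p:=\sum_{n=0}^N\eps^np_n$ satisfies $Mp=O(\eps^{N+1}(\ln k)^C)$ and $p=1+O(\eps(\ln k)^C)$ in $\cB$.

\medskip
{\em Step 3.} We repeat section \ref{approx} with $f:=\chi pG$. On the support of $\chi$, the function $p$ and its derivatives are bounded by powers of $k$, so \eqref{outside} and the polynomial bound on $\|w(0)\|$ persist. So does \eqref{sizeF}, because $p\to1$ uniformly in $\cB$. The last term of \eqref{key} vanishes by \eqref{heat}. We obtain \eqref{three} with $\eta_k=C\eps^N(\ln k)^C$. For $N>4(m_1-m_2)$, Lemma \ref{crit} gives $\cN(m_1,m_2)=+\infty$.\qed

\section*{Appendix: The solution operator at fixed frequency}

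We recall the standard construction of $T_k$, as in the appendix of \cite{GD}. Let $S(t)$ be the Dirichlet heat semigroup on $\R_+$. Its kernel is dominated by the heat kernel of $\R$, which sends $e^{-\alpha y}$ to $e^{\alpha^2t-\alpha y}$. Hence $\|S(t)\|_{{\cal L}(X)}\le e^{\alpha^2t}$. Since $|\int_0^yg|\le\|g\|/\alpha$, the operator
$$
V_k(t)g:=ik\Big(u_s'\int_0^yg-u_sg\Big)
$$
is bounded on $X$, and it depends continuously on $t$. The problem $L_kw=R$, $w|_{y=0}=0$, $w(s)=g$ takes the integral form
$$
w(t)=S(t-s)g+\int_s^tS(t-\tau)\big(V_k(\tau)w(\tau)+R(\tau)\big)\,d\tau .
$$
By Picard iteration, this equation has a unique locally bounded solution with values in $X$. For $R=0$, it defines $T_k(t,s)g$. For general $R$, Fubini's theorem shows that the solution is $T_k(t,s)g+\int_s^tT_k(t,\tau)R(\tau)\,d\tau$. A function $w$ as in Lemma \ref{identity} satisfies the integral equation with $R=L_kw$, by uniqueness of bounded solutions of the heat equation. This gives \eqref{duhamel}.

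\end{document}
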